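\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\M}{\mathbb{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\QM}{\mathcal{QM}}

\begin{document}
\title[Algebrizations of an operator space by a rotation]
{Quasi-multipliers and algebrizations: a proof by a rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi$ be a bilinear mapping on an operator space $X$. A theorem of
Kaneda says that $\varphi$ makes $X$ an operator algebra if and only if it is
implemented by a contractive quasi-multiplier, if and only if a certain
$2\times2$ matrix mapping on a Haagerup tensor product is completely
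contractive. We give an elementary proof of the whole theorem. The difficult
implication was proved by means of completely positive maps on an amalgamated
free product of $C^*$-algebras. Here it is derived from the defining properties
of the injective envelope by testing the Haagerup norm on a plane rotation.
\end{abstract}
\maketitle

\section{Introduction.}\label{section: intro}
How can one tell from matrix norms whether a bilinear mapping $\varphi$ on an
operator space $X$ is the product of an operator algebra? In the presence of an
identity of norm one, the answer is the Blecher-Ruan-Sinclair theorem
(\cite{BRS}). In general, Kaneda and Paulsen (\cite{KP} Theorem~2.6) showed that
the operator algebra products are the mappings $(x,y)\mapsto xzy$ with $z$ a
contractive quasi-multiplier. Kaneda (\cite{K} Theorem~4.1) added a norm
condition in the spirit of the $\tau$-trick of \cite{BEZ}, namely the complete
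contractivity of a mapping $\Gamma_\varphi$. His result is Theorem~\ref{main}
below.

The difficulty is to produce $z$ from the norm condition, which does not even
assume that $\varphi$ is associative. The proof in \cite{K} first embeds the
Haagerup tensor product completely isometrically in an amalgamated free product
(\cite{CES}, \cite{Pi}). It then builds a $4\times4$ operator system there,
turns $\Gamma_\varphi$ into a completely positive map, and extends this map
twice. It concludes with rigidity and the module property of completely
positive maps. We know of no other proof of this implication. Blecher and Neal
(\cite{BN} Theorem~5.2) record a short proof of the Kaneda-Paulsen theorem
based on Youngson's theorem, but it starts from a representation of the algebra
and does not treat $\Gamma_\varphi$.

Our proof of this implication needs no free product, no auxiliary operator
system, no complete positivity and no module property. Nor does it use a
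representation theorem for completely bounded bilinear mappings in their place.
We extend $\Gamma_\varphi$ itself, once, and find $z^*$ in the lower left corner
of the extension. A rotation matrix then shows that $\varphi(x,y)=xzy$. The only
auxiliary result is Lemma~\ref{row}, a few lines of functional calculus.

Extending by injectivity and then appealing to rigidity is a strategy we keep
from \cite{K}; see also the treatment of one-sided multipliers in \cite{P}
Chapter~16. The nearest relatives of our test matrix that we know of are due to
Blecher and Neal. They use
$\left[\begin{smallmatrix}1&x\\-x^*&1\end{smallmatrix}\right]$ to characterize
operator systems, and they complete matrices to coisometries in order to detect
products (\cite{BN} Proposition~4.2 and Theorem~4.3). An earlier way of reading
a product from a matrix inequality is due to Walter (\cite{W}). The two easy
implications and the uniqueness of $z$ are proved here for completeness, by
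essentially the known arguments.

Section~\ref{section: pre} lists the standard facts that we use and proves the
lemma. Section~\ref{section: algebrizations} contains the theorem and its proof.

\section{Preliminaries.}\label{section: pre}
Let $X$ be an operator space, and let $\A:=I(\Sy_X)$ be the injective envelope
of its Paulsen system
$\Sy_X=\left[\begin{smallmatrix}\C&X\\X^*&\C\end{smallmatrix}\right]$. This is a
unital $C^*$-algebra, in which the two diagonal units of $\Sy_X$ are projections
$p$ and $q$ with $p+q=1$. We identify $X$ with the upper right corner of $\Sy_X$
(the \v{S}ilov embedding), so that
$$X\subset I(X):=p\A q,\qquad I(X)^*=q\A p.$$
The product of $\A$, denoted by $\bullet$ in \cite{K}, is written as
juxtaposition.

We use three textbook facts. The first two express that $p\A q$ is an injective
envelope of $X$ in the sense of Hamana and Ruan (\cite{P} Chapters~15 and~16, or
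\cite{BL} Sections~4.2 and~4.4). The third is Paulsen's lemma followed by
Arveson's extension theorem (\cite{P} Lemma~8.1 and Theorem~7.5), and is needed
only for an easy implication.
\begin{itemize}
\item[(I)] {\bf Injectivity.} A complete contraction from a subspace of an
operator space $E$ into $\M_n(I(X))$ extends to a complete contraction
$E\to\M_n(I(X))$.
\item[(II)] {\bf Rigidity.} A complete contraction $I(X)\to I(X)$ which fixes
each element of $X$ is the identity.
\item[(III)] If $\pi:X\to\B(\Hi)$ is a complete contraction, then there is a
unital complete contraction $\sigma:\A\to\M_2(\B(\Hi))$ with
$\sigma(x)=\pi(x)E_{12}$ for $x\in X$.
\end{itemize}
Here $tE_{ij}$ is the $2\times2$ matrix with $t$ in position $(i,j)$ and zeros
elsewhere.

For rectangular matrices $a,b$ over $\A$ of compatible sizes, put
$a\odot b:=[\sum_l a_{il}\otimes b_{lj}]$. The {\bf Haagerup norm} of a matrix
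$t$ over $\A\otimes\A$ is
$$\|t\|:=\inf\{\|a\|\|b\|;\;t=a\odot b\},$$
and $\A\otimes_h\A$ is the completed operator space (\cite{P} Chapter~17). In
particular, $a\mapsto a\otimes1$ and $b\mapsto1\otimes b$ are complete
contractions. For matrices, these two notations are understood entrywise.

\begin{definition}[\cite{KP} Definition~2.2]
The {\bf quasi-multipliers} of $X$ are the elements of
$\QM(X):=\{z\in I(X)^*;\;XzX\subset X\}$.
\end{definition}

The following lemma completes a contraction to a row which acts almost as a
coisometry on a prescribed element.

\begin{lemma}\label{row}
Let $p,q$ be projections in a unital $C^*$-algebra $\A$, and let $x,d\in p\A q$
with $\|x\|\le1$. Then there is a sequence $(x_k)$ in $p\A q$ such that
$$xx^*+x_kx_k^*\le1\qquad\text{and}\qquad(xx^*+x_kx_k^*)d\to d.$$
\end{lemma}
\begin{proof}
Put $r:=(1-xx^*)^{1/2}$, $g:=rd$, $e_k:=(gg^*+\frac1k)^{-1/2}g$ and
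$x_k:=re_k$. Since $xx^*$ and $gg^*$ commute with $p$, we have $x_k\in p\A q$.
By functional calculus, $e_ke_k^*\le1$ and
$$\|g-e_ke_k^*g\|^2\le\sup_{\lambda\ge0}\frac{\lambda}{(1+k\lambda)^2}
=\frac1{4k}.$$
Hence $x_kx_k^*\le r^2=1-xx^*$ and $x_kx_k^*d=re_ke_k^*g\to rg=d-xx^*d$.
\end{proof}

\section{Algebrizations of an operator space by a rotation}
\label{section: algebrizations}
For a bilinear mapping $\varphi:X\times X\to X$, define the linear mapping
\begin{gather*}
\Gamma_\varphi:\begin{bmatrix}X\otimes\C1&X\otimes X\\O&\C1\otimes X
\end{bmatrix}\to\M_2(X),\\
\begin{bmatrix}x_1\otimes1&x\otimes y\\0&1\otimes x_2\end{bmatrix}\mapsto
\begin{bmatrix}x_1&\varphi(x,y)\\0&x_2\end{bmatrix},
\end{gather*}
where the domain carries the matrix norms of $\M_2(\A\otimes_h\A)$. A complete
contraction extends by continuity, so it makes no difference below whether or
not the domain is completed.

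\begin{theorem}[\cite{K} Theorem~4.1]\label{main}
For a non-zero operator space $X$ and a bilinear mapping
$\varphi:X\times X\to X$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $(X,\varphi)$ is an abstract operator algebra, that is, there is a
complete isometry $\pi:X\to\B(\Hi)$ with $\pi(\varphi(x,y))=\pi(x)\pi(y)$ for
all $x,y\in X$ (so that $\varphi$ is associative);
\item[(ii)] some $z\in\QM(X)$ with $\|z\|\le1$ satisfies $\varphi(x,y)=xzy$ for
all $x,y\in X$;
\item[(iii)] $\Gamma_\varphi$ is a complete contraction.
\end{itemize}
The element $z$ in {\rm(ii)} is uniquely determined by $\varphi$.
\end{theorem}

\begin{proof}
Uniqueness is a standard consequence of rigidity (compare \cite{BP}
Corollary~1.3). If $a\in\A$ is a contraction with $aX=0$, then
$t\mapsto(p-pa^*ap)t$ is a complete contraction on $I(X)$ which fixes $X$. By
(II), $pa^*at=0$ for every $t\in I(X)$. Thus $t^*a^*at=0$, and so $aI(X)=0$.
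Symmetrically, $Xa=0$ implies $I(X)a=0$. Now let $w$ be the difference of two
elements as in (ii). Then $XwX=0$, whence $XwI(X)=0$, whence $I(X)wI(X)=0$. In
particular $w^*ww^*=0$, so $w=0$.

\medskip
$\underline{\text{(ii)}\implies\text{(i)}:}$ We use the representation of
\cite{BRS}, Remark~2 on page~194. Put $b:=z+(q-zz^*)^{1/2}$, and define
$\pi:X\to\A$ by $\pi(x):=xb$. Since $z\in q\A p$, we have $bb^*=q$. Thus $\pi$
is a complete contraction with $\pi(x)b^*=x$, and hence a complete isometry.
For $y\in X$ we have $qy=0$, so $by=zy$. Therefore
$\pi(x)\pi(y)=xzyb=\pi(\varphi(x,y))$.

\medskip
$\underline{\text{(i)}\implies\text{(iii)}:}$ We follow \cite{K}. Take $\sigma$
as in (III). By the definition of the Haagerup norm,
$\mu(a\otimes b):=\sigma(a)E_{21}\sigma(b)$ defines a complete contraction on
$\A\otimes_h\A$. For $x,y\in X$,
\begin{gather*}
\mu(x\otimes1)=\pi(x)E_{11},\qquad\mu(1\otimes y)=\pi(y)E_{22},\\
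\mu(x\otimes y)=\pi(\varphi(x,y))E_{12}.
\end{gather*}
So applying $\mu$ entrywise and deleting zero rows and columns has the same
effect, at every matrix level, as applying $\Gamma_\varphi$ and then the
complete isometry $\pi$. Hence $\Gamma_\varphi$ is a complete contraction.

\medskip
$\underline{\text{(iii)}\implies\text{(ii)}:}$ By (I), $\Gamma_\varphi$ extends
to a complete contraction $\Theta:\M_2(\A\otimes_h\A)\to\M_2(I(X))$. For
$t\in\A\otimes_h\A$, let $\theta_{ij}(t)\in I(X)$ be the $(i,j)$ entry of
$\Theta(tE_{ij})$. For any matrix over $\A\otimes_h\A$ partitioned into four
rectangular blocks $t_{ij}$,
\begin{equation}\label{blocks}
\left\|\begin{bmatrix}\theta_{11}(t_{11})&\theta_{12}(t_{12})\\
\theta_{21}(t_{21})&\theta_{22}(t_{22})\end{bmatrix}\right\|
\le\left\|\begin{bmatrix}t_{11}&t_{12}\\t_{21}&t_{22}\end{bmatrix}\right\|,
\end{equation}
where each $\theta_{ij}$ acts entrywise. Indeed, replacing each entry $t$ of the
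block $t_{ij}$ by $tE_{ij}$ only inserts zero rows and columns. Applying
$\Theta$ and then deleting those rows and columns gives the matrix on the left.

The complete contractions $a\mapsto\theta_{11}(a\otimes1)$ and
$b\mapsto\theta_{22}(1\otimes b)$ on $I(X)$ fix $X$, so both are the identity by
(II). Also $\theta_{12}(x\otimes y)=\varphi(x,y)$ for $x,y\in X$. The remaining
corner gives a contraction
$$z:=\theta_{21}(1\otimes1)^*\in I(X)^*.$$
Fix contractions $x,y\in X$, and put $d:=\varphi(x,y)-xzy\in I(X)$. It suffices
to show that $d=0$, since this also gives $XzX\subset X$.

Apply Lemma~\ref{row} to $x,d\in p\A q$ and to $y^*,d^*\in q\A p$. We obtain
contractive rows and columns over $I(X)$,
$$u_k:=\begin{bmatrix}x&x_k&0\end{bmatrix},\qquad
v_k:=\begin{bmatrix}y\\0\\y_k\end{bmatrix},$$
with $u_ku_k^*d\to d$ and $v_k^*v_kd^*\to d^*$. The zeros are placed so that
$u_k\odot v_k=x\otimes y$. For real $c,s$ with $c^2+s^2=1$,
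$$\left(\begin{bmatrix}u_k&0\\0&I_3\end{bmatrix}
\begin{bmatrix}cI_3&sI_3\\-sI_3&cI_3\end{bmatrix}\right)\odot
\begin{bmatrix}I_3&0\\0&v_k\end{bmatrix}
=\begin{bmatrix}c\,u_k\otimes1&s\,x\otimes y\\
-s(1\otimes1)I_3&c\,1\otimes v_k\end{bmatrix}.$$
The three matrices on the left are contractions, so the right side has Haagerup
norm at most one. By \eqref{blocks},
$$T_k:=\begin{bmatrix}c\,u_k&s\,\varphi(x,y)\\-s\,z^*I_3&c\,v_k\end{bmatrix}$$
is a contraction.

Suppose that $d\ne0$, and represent $\A$ faithfully on a Hilbert space $\Hi$.
Choose a unit vector $\xi\in d^*\Hi$. Then $d\xi\ne0$, because
$\xi\perp\ker d$. Put $\eta:=d\xi/\|d\xi\|$. As $\eta\in d\Hi$ and
$\xi\in d^*\Hi$, we have $\|u_k^*\eta\|\to1$ and $\|v_k\xi\|\to1$. Now
\begin{align*}
\left\langle T_k\begin{bmatrix}u_k^*\eta\\\xi\end{bmatrix},
\begin{bmatrix}\eta\\v_k\xi\end{bmatrix}\right\rangle
={}&c\left(\|u_k^*\eta\|^2+\|v_k\xi\|^2\right)\\
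&+s\left(\langle\varphi(x,y)\xi,\eta\rangle-\langle\eta,xzy\xi\rangle\right).
\end{align*}
The left side has modulus at most $2$, since both column vectors have norm at
most $\sqrt2$. The real part of the coefficient of $s$ is
$\operatorname{Re}\langle d\xi,\eta\rangle=\|d\xi\|$. Taking real parts and
letting $k\to\infty$, we get
$$2c+s\|d\xi\|\le2\qquad\text{whenever }c^2+s^2=1.$$
But the maximum of the left side is $\sqrt{4+\|d\xi\|^2}>2$. This contradiction
shows that $d=0$.
\end{proof}

Kaneda's deduction of the Blecher-Ruan-Sinclair theorem from Theorem~\ref{main}
is also carried out inside the free product. The same deduction can be made
directly with the Haagerup norm.

\begin{corollary}[\cite{K} Corollary~4.2]
Suppose that $\varphi$ induces a complete contraction $X\otimes_hX\to X$, and
that $(e_\alpha)$, $(f_\beta)$ are nets of contractions in $X$ with
$\varphi(x,e_\alpha)\to x$ and $\varphi(f_\beta,x)\to x$ for all $x\in X$. Then
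$(X,\varphi)$ is an abstract operator algebra.
\end{corollary}
\begin{proof}
After a permutation of rows and columns, an $n\times n$ matrix over the domain
of $\Gamma_\varphi$ has the form
$t=\left[\begin{smallmatrix}x\otimes1&t'\\0&1\otimes y\end{smallmatrix}\right]$
with $x,y\in\M_n(X)$ and $t'\in\M_n(X\otimes X)$. Whenever $t=a\odot b$,
$$t_{\alpha\beta}:=
\begin{bmatrix}x\otimes e_\alpha&t'\\0&f_\beta\otimes y\end{bmatrix}
=\big((I_n\oplus f_\beta I_n)a\big)\odot\big(b(e_\alpha I_n\oplus I_n)\big).$$
Hence $\|t_{\alpha\beta}\|\le\|t\|$. The inclusion
$X\otimes_hX\subset\A\otimes_h\A$ is a complete isometry (\cite{P} Chapter~17),
so applying $\varphi$ entrywise to $t_{\alpha\beta}$ gives matrices of norm at
most $\|t\|$. These converge to the image of $t$ under $\Gamma_\varphi$, and
condition (iii) of Theorem~\ref{main} holds.
\end{proof}

\end{document}
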